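\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\acd}{\mathrm{acd}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}

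\title[Average character degree and composition factors]
{The average character degree and the\\ composition factors of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a finite group with $n$ non-abelian composition factors
has average character degree at least $(16/5)^n$, and we determine
when equality holds. This strengthens the solvability criterion of
A.~Moret\'o and H.\,N.~Nguyen. We deduce that the index of the
solvable radical is polynomially bounded by the average character
degree, and we answer a question of Moret\'o on quotient groups.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{average character degree} of a finite group $G$ is
\[\acd(G):=\frac{1}{|\Irr(G)|}\sum_{\chi\in\Irr(G)}\chi(1).\]
K.~Magaard and H.\,P.~Tong-Viet~\cite{mt} showed that $G$ is solvable
when $\acd(G)\leq2$, and I.\,M.~Isaacs, M.~Loukaki and
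A.~Moret\'o~\cite{ilm} replaced $2$ by $3$. Moret\'o and
H.\,N.~Nguyen~\cite{mn} then found the exact threshold: a non-solvable
group satisfies $\acd(G)\geq\acd(\Al_5)=16/5$. There are now similar
criteria for $p$-solvability, due to G.~Qian~\cite{qian}, and for
averages over various subsets of $\Irr(G)$; see~\cite{hung,akh,aaa}.

Much less is known above these thresholds. Moret\'o~\cite{mor} proved
that $|G|$ is bounded in terms of $\acd(G)$ if the solvable radical
$\sol(G)$ is trivial. For such groups his proof gives
$\acd(G)\geq\frac12\prod_S m(S)^{1/2}$, where $S$ runs over the simple
factors of the socle and $m(S)$ is the least degree of a non-linear
character of $S$. He left open whether $|G:\sol(G)|$ is bounded in
general. The non-abelian composition factors are known to be
controlled by the largest character degree~\cite{chmn}, and their
number by the character degree ratio~\cite{ln}. Our main result is the
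optimal bound for this number in terms of the average degree.

\begin{thmA} Let $G$ be a finite group with exactly $n$ non-abelian
composition factors, counted with multiplicity. Then
\[\acd(G)\geq(16/5)^n.\]
Equality holds if and only if $G$ is the direct product of an abelian
group and $n$ copies of $\Al_5$.
\end{thmA}

We actually prove this bound for the characters lying over any given
character of a normal subgroup (Theorem~\ref{relative}). Some such
strengthening is needed, because $\acd$ behaves badly under quotients.
Moret\'o~\cite[Question~5.1]{mor} asked whether $\acd(G/N)$ is bounded
in terms of $\acd(G)$, and whether even $\acd(G/N)\leq\acd(G)$. We
give a counterexample to the latter inequality and prove the
following.

\begin{thmB} Let $G$ be a finite group. Then
\begin{enumerate}
\item[(i)] $\acd(G/N)\leq\acd(G)^2$ for every $N\trianglelefteq G$, and
\item[(ii)] $|G:\sol(G)|\leq\acd(G)^{20}$.
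\end{enumerate}
\end{thmB}

Question~5.2 of~\cite{mor} asks whether (ii) holds with exponent $4$.
We have not been able to decide this.

Section~\ref{perm} contains an estimate for permutation groups,
Section~\ref{main} the proof of Theorem~A, and Section~\ref{other}
the proof of Theorem~B and the counterexample. Several of the results
that we quote rely on the classification of finite simple groups.

\section{Commuting pairs in permutation groups}\label{perm}

All groups are finite. Let $\nu(G)$ be the number of non-abelian
composition factors of $G$, let $k(G)=|\Irr(G)|$, and put
\[f(G):=(16/5)^{\nu(G)}.\]
Stabilizers are denoted by subscripts. For $H\leq G$,
$N\trianglelefteq G$ and $\theta\in\Irr(N)$ we have Gallagher's
inequalities~\cite{gal}
\begin{equation}\label{gal}
\begin{gathered}
k(H)\leq|G:H|k(G),\qquad k(G)\leq k(N)k(G/N),\\
|\Irr(G|\theta)|\leq k(G_\theta/N).
\end{gathered}
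\end{equation}

Let $P$ be a permutation group on a set $\Omega$. For $g,h\in P$, let
$r(g,h)$ be $|\Omega|$ minus the number of orbits of
$\langle g,h\rangle$. For a real number $q>1$, define
\[\kappa_q(P):=\frac1{|P|}\sum_{g,h\in P,\ gh=hg}q^{-r(g,h)}.\]
When $q$ is an integer, $q^{|\Omega|}\kappa_q(P)=k(C_q\wr P)$. Such
class numbers are studied in~\cite{hmm}. We need bounds with exact
constants that are valid for every $P$.

\begin{proposition}\label{kappa} Let $P$ be a permutation group of
degree $l$ with $o$ orbits, and let $\nu=\nu(P)$. Then
\[\nu\leq(l-o)/4,\qquad \kappa_3(P)\leq2^{-\nu},\qquad
\kappa_4(P)\leq4^{-\nu}.\]
The last inequality is strict if $P\neq1$.
\end{proposition}

\begin{proof} We use induction on $l$. Let $q\in\{3,4\}$ and put
$c_3=2$ and $c_4=4$. The number $\cp(H)=|H|k(H)$ of commuting pairs in
a group $H$ increases with $H$, and $\cp(H)\leq\cp(M)\cp(H/M)$ for
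$M\trianglelefteq H$ by~\eqref{gal}. Let $x$ be a uniformly random
coloring of $\Omega$ with $q$ colors. It is fixed by $g$ and $h$ with
probability $q^{-r(g,h)}$, so $|P|\kappa_q(P)$ is the expected value
of $\cp(P_x)$.

\medskip

1) Suppose that $P$ has an orbit $\Delta\neq\Omega$. Let $K$ be the
kernel of the action on $\Delta$, viewed as a group on
$\Omega\setminus\Delta$. Then $\cp(P_x)\leq\cp(K_x)\cp((P^\Delta)_x)$,
and the two factors are independent. Hence
$\kappa_q(P)\leq\kappa_q(K)\kappa_q(P^\Delta)$, and all the assertions
follow by induction.

Next suppose that $P$ is transitive and imprimitive. Let $K$ be the
kernel of the action on a nontrivial block system, and view $Q=P/K$ as
a group on the blocks. Define the \emph{type} of a block to be the
multiset of its colors. Since $P_xK/K$ preserves types, $\cp(P_x)$ is
at most the number of ways to choose a commuting pair $(g,h)$ in $K$
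that fixes $x$ and a commuting pair $(u,v)$ in $Q$ that preserves
types.

Condition on the event that $g$ and $h$ fix $x$. The orbits of
$\langle g,h\rangle$ then have independent uniform colors. So the
blocks have independent types, and a block has any given type with
probability at most $1/q$. Thus $u$ and $v$ preserve types with
conditional probability at most $q^{-r(u,v)}$. It follows that
$\kappa_q(P)\leq\kappa_q(K)\kappa_q(Q)$. As $K$ has at least one orbit
in each block, we finish by applying the intransitive case to $K$ and
induction to $Q$.

From now on $P$ is primitive and $l\geq2$.

\medskip

2) The number $q^l\kappa_q(\Sy_l)$ is the coefficient of $X^l$ in
$\prod_{i\geq1}(1-X^i)^{-q}$. Its first values are as follows.
\[\begin{array}{c|ccccccccc}
l&0&1&2&3&4&5&6&7&8\\ \hline
q=3&1&3&9&22&51&108&221&429&810\\
q=4&1&4&14&40&105&252&574&1240&2580
\end{array}\]
Setting $X=1/q$, we find that $\sum_{l\geq9}\kappa_q(\Sy_l)$ is less
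than $0.18$ for $q=3$ and less than $0.04$ for $q=4$. This settles all
symmetric groups. Since $\kappa_q(\Al_l)\leq2\kappa_q(\Sy_l)$, it also
settles $\Al_l$ for $l\geq7$.

If $P$ contains no transposition, then
\[\kappa_q(P)\leq\frac{1+zq^{-2}}{|P|}+k(P)q^{-3},\]
where $z$ counts the commuting pairs with $r(g,h)=2$. Here $z$ is
three times the number of double transpositions plus four times the
number of $3$-cycles. This bound suffices for the following groups.
{\small
\[\begin{array}{c|cccccccc}
P&\Al_3&\Al_4&\Al_5&\Al_6&\PSL_2(5)&\PGL_2(5)&\PSL_3(2)&\AGL_3(2)\\ \hline
l&3&4&5&6&6&6&7&8\\
k(P)&3&4&5&7&5&7&6&11\\
z&8&41&125&295&45&45&63&126
\end{array}\]}

For the remaining groups, let $\mu$ be the least number of points
moved by a nontrivial element. Then $r(g,h)\geq\mu/2$ unless $g=h=1$,
so the bounds for $\kappa_q(P)$ will follow from
\begin{equation}\label{test}
c_q^{\,\nu}/|P|+c_q^{\,\nu}\,k(P)\,q^{-\mu/2}<1.
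\end{equation}
The first term is at most $1/15$ if $\nu\geq1$, and at most $1/l$ if
$\nu=0$. By~\cite[Corollary~3.2]{gm}, a primitive group of degree $m$
has at most $p(m)$ classes, where $p$ is the partition function.

\medskip

3) Suppose that $\Al_m^j\leq P\leq\Sy_m\wr\Sy_j$ in product action,
where $m\geq5$, $\Sy_m$ acts on $i$-subsets with $1\leq i<m/2$, and
$(i,j)\neq(1,1)$. By induction, $\nu\leq j+(j-1)/4\leq(l-1)/4$.

If $j=1$, then $\nu=1$, $\mu\geq2(m-2)$ and $k(P)\leq p(m)$, which
gives~\eqref{test}. If $j\geq2$, then $\mu\geq2m^{j-1}$, and
$k(P)\leq p(m)^jj!$ by~\eqref{gal}. This gives~\eqref{test} unless
$j=2$ and $m\leq6$. In those cases $k(P)\leq35$ for $m=5$ and
$k(P)\leq77$ for $m=6$, and \eqref{test} holds again.

\medskip

4) For all other primitive groups we use two facts.

First, $\nu\leq1$ if $l<36$ and $\nu\leq2$ if $l<120$, by the lists of
primitive groups~\cite{bl,rd}. If $l\geq120$, then
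$60^\nu\leq|P|<l^{1+\log_2l}$ by~\cite[Theorem~1.1]{mar}. In
particular $\nu\leq(l-1)/4$.

Second, the groups with $\mu<2l/3$ are listed
in~\cite[Theorem~4]{bg}. That list shows that $\mu\geq3l/7$ in the
present case. It also shows that if $19\leq l<80$ and $\mu<2l/3$, then
$l$ and $\mu$ are as below, with $\nu\leq1$ unless $l\in\{49,64\}$.
\[\begin{array}{c|ccccccccccc}
l&22&27&28&31&32&35&36&40&49&63&64\\ \hline
\mu\geq&14&12&12&16&16&20&20&24&28&32&32
\end{array}\]

Now insert $k(P)\leq p(l)$ into the second term of~\eqref{test}. For
$l\geq80$ the result is less than $0.63$, the worst case being
$l=120$. For $19\leq l<80$ and $\mu\geq2l/3$ it is less than $0.78$,
the worst case being $l=19$. For the columns of the table it is less
than $0.92$, except when $l\in\{27,28,31,32\}$. In these four cases $P$
is $\PSU_4(2).2$, $\Symp_6(2)$, $\PSL_5(2)$ or $\AGL_5(2)$, and
\eqref{test} holds because $k(P)\leq52$.

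Finally, we read off the remaining groups of degree at most $18$
from~\cite{bl}. If $11\leq l\leq18$, then $\mu\geq8$ and $k(P)\leq25$.
If $7\leq l\leq10$, then $\mu\geq6$ and $k(P)\leq13$. Otherwise $l=5$,
$P$ is solvable, $\mu\geq4$ and $k(P)\leq5$. In each case
\eqref{test} holds.
\end{proof}

\begin{corollary}\label{holder} If $P$ is a nontrivial permutation
group, then $\kappa_{11/3}(P)<1/f(P)$.
\end{corollary}

\begin{proof} Write $11/3=3^a4^{1-a}$, so that $0<a<0.31$. H\"older's
inequality gives
$\kappa_{11/3}(P)\leq\kappa_3(P)^a\kappa_4(P)^{1-a}<2^{-(2-a)\nu(P)}$,
and $2^{1.69}>16/5$.
\end{proof}

\section{Proof of Theorem A}\label{main}

For $N\trianglelefteq G$ and $\theta\in\Irr(N)$, let $k(G|\theta)$ be
the number of characters in $\Irr(G|\theta)$, let $t(G|\theta)$ be the
sum of their degrees, and put
$\acd(G|\theta)=t(G|\theta)/k(G|\theta)$. Theorem~A is the case $Z=1$
of the next result.

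\begin{theorem}\label{relative} Let $Z\trianglelefteq G$ and
$\lambda\in\Irr(Z)$. Then
\[\acd(G|\lambda)\geq f(G/Z)\lambda(1).\]
Equality holds if and only if $\lambda$ extends to $G$ and $G/Z$ is
the direct product of an abelian group and $\nu(G/Z)$ copies of
$\Al_5$.
\end{theorem}

We need two elementary lemmas on subgroups.

\begin{lemma}\label{sub} Let $N\trianglelefteq G$, let
$\theta\in\Irr(N)$ be $G$-invariant, and let $N\leq H\leq G$. Then
\[t(H|\theta)\leq t(G|\theta)\leq|G:H|t(H|\theta)
\quad\text{and}\quad k(G|\theta)\leq|G:H|k(H|\theta).\]
\end{lemma}

\begin{proof} Each $\eta\in\Irr(H|\theta)$ lies under some
$\chi\in\Irr(G|\theta)$, and each $\chi$ lies over some $\eta$.
Moreover, $\eta^G$ has degree $|G:H|\eta(1)$, and its irreducible
constituents have degree at least $\eta(1)$.
\end{proof}

\begin{lemma}\label{index} If $H<G$, then $f(G)<|G:H|f(H)$.
\end{lemma}

\begin{proof} Suppose that $H$ fails to cover exactly $e$ of the
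non-abelian factors of a composition series of $G$. Then
$\nu(H)\geq\nu(G)-e$. A proper subgroup of a non-abelian simple group
has index at least $5$, so $|G:H|\geq\max\{2,5^e\}>(16/5)^e$.
\end{proof}

Most of the work concerns a non-abelian chief factor, and we keep the
following notation until the end of Proposition~\ref{nonab}. The
subgroup $Z$ is central in $G$, the character $\lambda\in\Irr(Z)$ is
faithful, and $N/Z=S_1\times\cdots\times S_n$ is a minimal normal
subgroup of $G/Z$, where each $S_i=N_i/Z$ is isomorphic to the
non-abelian simple group $S$. Put
\[L_i=N_i',\qquad C=\bC_G(N),\qquad
B=\bigcap_i\mathbf{N}_G(N_i),\qquad P=G/B.\]
Then $L_i$ is quasisimple, $N_i=L_iZ$, and $P$ is a transitive group
on $\Omega=\{1,\dots,n\}$. By the three subgroups lemma, an element
centralizing $S_i$ centralizes $N_i$. Thus $N$ is the central product
of the $N_i$, and $B/NC$ embeds in the solvable group $\Out(S)^n$.
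Hence
\begin{equation}\label{split}
f(G/Z)=(16/5)^nf(C/Z)f(P).
\end{equation}

Let $Y_i=\Irr(N_i|\lambda)$ and $Y_\Delta=\prod_{i\in\Delta}Y_i$ for
$\Delta\subseteq\Omega$. We identify $Y_\Delta$ with the set of
irreducible characters of $\prod_{i\in\Delta}N_i$ over $\lambda$. For
$H\leq B$, define
\[\sigma_\Delta(H):=\sum_{\theta\in Y_\Delta}
\frac{\theta(1)}{|H:H_\theta|},\]
which is the degree sum of a set of representatives of the $H$-orbits
on $Y_\Delta$. It does not increase when $H$ grows, and
$\sigma_{\Delta\cup\Delta'}(H)\geq\sigma_\Delta(H)\sigma_{\Delta'}(H)$
for disjoint $\Delta$ and $\Delta'$.

We call $N$ \emph{exceptional} if $Y_i$ contains a character of degree
$2$, $3$ or $4$. By the classification of linear groups of degree at
most $4$ (see~\cite{bli}), $L_i$ is then one of the groups below. The
data are taken from~\cite{atlas}.
\[\begin{array}{l|l|c}
L_i&\text{degrees in }Y_i&\sigma_0\\ \hline
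\Al_5&1,3,3,4,5&13\\
\SL_2(5)&2,2,4,6&12\\
\PSL_2(7)&1,3,3,6,7,8&25\\
\SL_2(7)&4,4,6,6,8&24\\
2.\Al_6&4,4,8,8,10,10&26\\
3.\Al_6&3,3,6,9,15&33\\
2.\Al_7&4,4,14,14,20,20,36&56\\
\Symp_4(3)&14\text{ degrees with sum }504&252
\end{array}\]
In each case, a character in $Y_i$ has at most two $B$-conjugates, and
its stabilizer in $B$ induces a subgroup of order at most $2$ of
$\Out(S_i)$. The number $\sigma_0$ is a lower bound for
$\sigma_{\{i\}}(H)$ whenever $H\leq B$ fixes some member of $Y_i$.
(For $\SL_2(7)$, note that both characters of degree $6$ are invariant
under all automorphisms.)

\begin{lemma}\label{orbits} Suppose that $N$ is exceptional, and let
$g,h\in P$ commute. Let $\theta$ run over representatives of the
$B$-orbits on $Y_\Omega$ that are fixed by $g$ and $h$. Then
\[\sum_\theta\frac1{\sigma_\Omega(B_\theta)}\leq
(5/16)^n(3/11)^{r(g,h)}.\]
If $n=1$, then equality forces $L_1\cong\Al_5$ and $G=NC$.
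\end{lemma}

\begin{proof} Put $A=\langle g,h\rangle$. Let $\Gamma\leq G$ be any
subgroup with image $A$ in $P$, let $D=\Gamma\cap B$, and let
$\Lambda$ be a union of $o$ orbits of $A$. Define
$M(\Gamma,\Lambda)=\sum_\theta1/\sigma_\Lambda(D_\theta)$, summing
over representatives of the $\Gamma$-invariant $D$-orbits on
$Y_\Lambda$. We prove more generally that
\[M(\Gamma,\Lambda)\leq(5/16)^{|\Lambda|}(3/11)^{|\Lambda|-o}.\]

Suppose that $\Lambda$ is the disjoint union of $A$-invariant sets
$\Delta$ and $\Delta'$, and write $\theta=(\eta,\eta')$ accordingly.
If the $D$-orbit of $\theta$ is $\Gamma$-invariant, then
$\Gamma=D\Gamma_\theta$. So the $D$-orbit of $\eta$ is
$\Gamma$-invariant, $\Gamma_\eta$ has image $A$, and the
$D_\eta$-orbit of $\eta'$ is $\Gamma_\eta$-invariant. Also
$\sigma_\Lambda(D_\theta)\geq
\sigma_\Delta(D_\eta)\sigma_{\Delta'}(D_\theta)$. Therefore
\[M(\Gamma,\Lambda)\leq\sum_\eta
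\frac{M(\Gamma_\eta,\Delta')}{\sigma_\Delta(D_\eta)},\]
where $\eta$ represents the $\Gamma$-invariant $D$-orbits on
$Y_\Delta$. By induction on $o$, we may assume that $\Lambda$ is a
single orbit, of size $s$ say. Writing $M=M(\Gamma,\Lambda)$ and
$b=176/15$, we must show that $b^sM\leq11/3$.

If the $D$-orbit of $\theta$ is $\Gamma$-invariant, then one factor of
$\theta$ determines each of the others up to $D$-conjugacy. Hence
$M\leq|Y_i|2^{s-1}\sigma_0^{-s}$. In the last six rows of the table we
have $|Y_i|/\sigma_0<5/16$ and $2/\sigma_0<1/b$, so that $b^sM<11/3$.

Now let $S=\Al_5$. Then $Y_i$ has degree sum $\tau$. It consists of a
pair of characters interchanged by the outer automorphism and of $e$
invariant characters with degree sum $10$, where $(e,\tau)=(3,16)$ or
$(2,14)$. The group $D$ acts on $Y_\Lambda$ through an $A$-submodule
$X$ of the permutation module
$V=\prod_{i\in\Lambda}\Out(S_i)\cong\mathbb{F}_2^{\,s}$.

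In an invariant orbit, all factors of $\theta$ have the same degree.
There are $e$ such orbits whose factors are invariant characters. For
these $D_\theta=D$, and
\[\sigma_\Lambda(D)=\frac1{|X|}\sum_{x\in X}\tau^{s-|x|}10^{|x|}
\geq\sigma_0^s,\]
where $|x|$ is the number of nonzero coordinates of $x$. The
characters with all factors in the interchanged pairs are permuted
regularly by $V$, and they have $\sigma_\Lambda(D_\theta)=\tau^s$. Two
invariant $D$-orbits of these differ by an element of $\bC_{V/X}(A)$.
With $d=\dim\bC_{V/X}(A)$, we obtain
\begin{equation}\label{mass}
b^sM\leq e\,b^s/\sigma_\Lambda(D)+2^d(b/\tau)^s.
\end{equation}

Since $A$ induces a regular $2$-generated abelian group on $\Lambda$,
some $a\in A$ has at most $\sqrt s$ cycles on $\Lambda$. Thus
\[d\leq\dim\bC_{V/X}(a)=\dim\,(V/X)/[V/X,a]\leq\dim V/[V,a]\leq\sqrt s.\]

Let $\tau=16$. If $s\geq2$, the right side of~\eqref{mass} is less
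than $2.45+1.16<11/3$. If $s=1$, then $M=5/16$ when $X=0$, and
$M=3/13+1/16<5/16$ when $X=V$.

Let $\tau=14$. The right side of~\eqref{mass} is less than
$1.96+1.68<11/3$, unless $s=4$ and $d=2$. In that case $A$ acts
nontrivially on the cyclic module $V/X$, so $\dim V/X\geq3$ and
$|X|\leq2$. Then $\sigma_\Lambda(D)\geq(14^4+10^4)/2$, and we get the
bound $1.57+1.98<11/3$.

For a single orbit, equality occurred only for $\tau=16$, $s=1$ and
$X=0$. This gives the last assertion.
\end{proof}

\begin{proposition}\label{nonab} Assume that Theorem~\ref{relative}
holds whenever the normal subgroup has index less than $|G:Z|$. Then
$\acd(G|\lambda)\geq f(G/Z)$. If equality holds, then
$G=L_1\times C$ with $L_1\cong\Al_5$.
\end{proposition}

\begin{proof} If $NC\leq H\leq G$, then $H/N$ has a normal subgroup
isomorphic to $C/Z$. So the hypothesis gives
\begin{equation}\label{ind}
t(H|\theta)\geq f(C/Z)\,\theta(1)\,k(H|\theta)
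\quad\text{for all }\theta\in Y_\Omega.
\end{equation}
We distinguish three cases.

\medskip

1) Suppose that all degrees in $Y_i$ are at least $5$. Then
$\acd(G|\theta)\geq5^nf(G/N)>f(G/Z)$ for every $\theta\in Y_\Omega$,
and so $\acd(G|\lambda)>f(G/Z)$.

\medskip

2) Suppose that $N$ is not exceptional and that $Y_i$ contains a
linear character. As $\lambda$ is faithful, we have
$N=Z\times L_1\times\cdots\times L_n$ with $L_i\cong S$, and
$|S|\geq360$. By~\cite[Theorem~12]{chmn}, some $\alpha\in\Irr(S)$
with $\alpha(1)\geq|S|^{1/3}$ extends to $\Aut(S)$. In particular
$\alpha(1)\geq8$. Following an idea from~\cite{mt,mn,mor}, we use
$\alpha$ to compensate for principal factors.

For $\theta\in Y_\Omega$, let $\theta_0$ be obtained by replacing
every factor $\alpha$ with $1_S$. This map commutes with the action of
$G$. Fix a value $\theta_0$, let $\Delta$ be the set of positions of
its principal factors, and put $H=G_{\theta_0}$. The characters that
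map to $\theta_0$ are the products $\theta_0\eta$ with
$\eta\in\{1_S,\alpha\}^\Delta$. The inertia group of $\theta_0\eta$ is
$H_\eta$, and two such products are $G$-conjugate only if they are
$H$-conjugate.

Each $\eta$ extends to its stabilizer in $\Aut(S^n)$ by tensor
induction (see \cite[Lemma~5]{bclp}), and hence to $H_\eta$. By
Gallagher's theorem~\cite[Corollary~6.17]{isa}, applied to
$\prod_{i\in\Delta}L_i$, multiplication by this extension is a
bijection $\Irr(H_\eta|\theta_0)\to\Irr(H_\eta|\theta_0\eta)$. The
Clifford correspondence, Lemma~\ref{sub} and~\eqref{ind} now give
\begin{align*}
t(G|\theta_0\eta)&=|G:H_\eta|\,\eta(1)\,t(H_\eta|\theta_0)
\geq\eta(1)\,t(H|\theta_0),\\
k(G|\theta_0\eta)&=k(H_\eta|\theta_0)
\leq\frac{t(H|\theta_0)}{f(C/Z)\,\theta_0(1)}.
\end{align*}

Let $\mathcal R$ be a set of representatives of the $H$-orbits on the
characters $\eta$. By the orbit counting lemma and the inequality
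$1+\alpha(1)^j\geq2(9/2)^j$,
\[\sum_{\eta\in\mathcal R}\eta(1)
=\frac1{|H|}\sum_{h\in H}\prod_c\big(1+\alpha(1)^{|c|}\big)
\geq(9/2)^{|\Delta|}\,|\mathcal R|,\]
where $c$ runs over the cycles of $h$ on $\Delta$. Also
$\theta_0(1)\geq5^{n-|\Delta|}$. So the characters of $G$ that lie
over some $\theta_0\eta$ have average degree at least
$(9/2)^nf(C/Z)$. As $\theta_0$ runs over representatives of the
$G$-orbits, these sets partition $\Irr(G|\lambda)$. Since
$\nu(P)\leq n/4$ by Proposition~\ref{kappa} and $(16/5)^{5/4}<9/2$, we
conclude from~\eqref{split} that $\acd(G|\lambda)>f(G/Z)$.

\medskip

3) Suppose that $N$ is exceptional. We claim that
\begin{equation}\label{same}
k(U|\theta)=k(U|\theta')
\end{equation}
whenever $N\leq U\leq B$ and $U$ fixes both
$\theta,\theta'\in Y_\Omega$.

Changing one factor at a time, we may assume that $\theta$ and
$\theta'$ differ only in the first factor. Let $C_1=\bC_U(N_1)$. Since
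$U$ fixes $\theta_1$, the group $U/N_1C_1$ is cyclic. The irreducible
characters of the central product $N_1C_1$ over $\theta$ are the
$\theta_1\varphi$, where $\varphi\in\Irr(C_1|\lambda)$ lies over the
other factors of $\theta$. Each $\theta_1\varphi$ extends to its
inertia group $U_\varphi$. Hence
$k(U|\theta)=\sum_\varphi|U_\varphi:N_1C_1|$, summed over
representatives of the $U$-orbits. This does not depend on $\theta_1$,
which proves the claim.

Fix $\theta\in Y_\Omega$ and put $H=B_\theta$. Using Lemma~\ref{sub},
\eqref{ind} and~\eqref{same}, we get
\begin{align*}
t(G|\lambda)\geq t(H|\lambda)
&=\sum_{\theta'\in Y_\Omega}t(H_{\theta'}|\theta')\\
&\geq f(C/Z)\sum_{\theta'\in Y_\Omega}\theta'(1)\,k(H_{\theta'}|\theta)\\
&\geq f(C/Z)\,\sigma_\Omega(H)\,k(H|\theta).
\end{align*}
Since $k(H|\theta)=k(B|\theta)$, this says that
\[k(B|\theta)\leq\frac{t(G|\lambda)}{f(C/Z)\,\sigma_\Omega(B_\theta)}.\]

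For commuting $g,h\in P$, let $F(g,h)$ be the number of characters in
$\Irr(B|\lambda)$ fixed by $g$ and $h$. Each of them lies over a
$B$-orbit on $Y_\Omega$ that is fixed by $g$ and $h$. So
Lemma~\ref{orbits} yields
\[F(g,h)\leq\frac{t(G|\lambda)}{f(C/Z)}\,(5/16)^n(3/11)^{r(g,h)}.\]
On the other hand, \eqref{gal} gives
\[k(G|\lambda)\leq\sum_{\psi\in\Irr(B|\lambda)}
\frac{k(P_\psi)}{|P:P_\psi|}=\frac1{|P|}\sum_{gh=hg}F(g,h).\]
Combining these inequalities with Corollary~\ref{holder}
and~\eqref{split}, we obtain
\[\acd(G|\lambda)\geq\frac{(16/5)^nf(C/Z)}{\kappa_{11/3}(P)}
\geq f(G/Z).\]
If equality holds, then $P=1$ and so $n=1$. By Lemma~\ref{orbits}, we
then have $L_1\cong\Al_5$ and $G=NC=L_1\times C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relative}] The stated conditions
imply equality, by Gallagher's theorem. We prove the rest by induction
on $|G:Z|$, the case $G=Z$ being clear.

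If $T=G_\lambda<G$, then the Clifford correspondence and
Lemma~\ref{index} give
\[\acd(G|\lambda)=|G:T|\,\acd(T|\lambda)\geq|G:T|f(T/Z)\lambda(1)
>f(G/Z)\lambda(1).\]
So let $\lambda$ be invariant. Passing to an isomorphic character
triple \cite[Theorem~11.28]{isa}, we may assume that $Z$ is central
and $\lambda$ is faithful and linear. Let $N/Z$ be a minimal normal
subgroup of $G/Z$.

Suppose that $N/Z$ is non-abelian. The inequality follows from
Proposition~\ref{nonab}. In case of equality, $G\cong\Al_5\times C$
and $\acd(C|\lambda)=f(C/Z)$, so we finish by applying induction
to~$C$.

Suppose that $N/Z$ is abelian. Then $f(G/N)=f(G/Z)$, and by induction
$\acd(G|\theta)\geq f(G/Z)\theta(1)$ for every
$\theta\in\Irr(N|\lambda)$. This proves the inequality.

If equality holds, then every such $\theta$ is linear and extends to
$G$, and $G/N$ is the direct product of an abelian group $D/N$ and
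copies of $\Al_5$. Hence $\lambda$ extends to $G$, and every linear
character of $N/Z$ extends to $G/Z$. Thus $N/Z$ meets $(G/Z)'$
trivially, and therefore so does $D/Z$. It follows that
$G/Z=(G/Z)'\times D/Z$ has the required form.
\end{proof}

\section{Quotients and the solvable radical}\label{other}

\begin{proof}[Proof of Theorem B] Let $N\trianglelefteq G$ and write
$a=\acd(G)$. Since $a$ is a weighted mean of the numbers
$\acd(G|\theta)$, we can choose $\theta\in\Irr(N)$ with
$\acd(G|\theta)\leq a$. Put $T=G_\theta$, $m=|G:T|$ and
$a_0=\acd(T|\theta)/\theta(1)$. Then $a_0\geq1$ and $ma_0\leq a$. In
estimating $a_0$, we may replace $(T,N,\theta)$ with an isomorphic
character triple in which $\theta$ is linear.

\medskip

(i) Choose $\varphi\in\Irr(T|\theta)$ with $\varphi(1)\leq a_0$. If
$\beta\in\Irr(T/N)$ and $\chi$ is an irreducible constituent of
$\beta\varphi$, then $\chi$ lies over $\theta$ and $\beta$ is a
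constituent of $\chi\overline\varphi$. So the degree sum of $T/N$ is
at most $a_0\,t(T|\theta)$. As $k(T/N)\geq k(T|\theta)$, we get
$\acd(T/N)\leq a_0^2$. By Lemma~\ref{sub} and~\eqref{gal},
\[\acd(G/N)\leq m^2\acd(T/N)\leq m^2a_0^2\leq a^2.\]

\medskip

(ii) Take $N=\sol(G)$ and $\overline G=G/N$. The squares of the
degrees in $\Irr(T|\theta)$ add up to $|T:N|$, so
$t(T|\theta)^2\geq|\overline G|/m$. Also
$k(T|\theta)\leq m\,k(\overline G)$ by~\eqref{gal}. Hence
\begin{equation}\label{cube}
a^3\geq m^3a_0^2\geq|\overline G|/k(\overline G)^2.
\end{equation}

Let $S_1,\dots,S_n$ be the simple factors of the socle of
$\overline G$, let $B$ be the intersection of their normalizers, and
let $P=\overline G/B$. The subgroups $\bC_B(S_{i+1}\cdots S_n)$ form a
normal series of $B$ with almost simple factors. Every almost simple
group $X$ satisfies $k(X)\leq|X|^{0.41}$ by~\cite{fg}, so
$k(B)\leq|B|^{0.41}$. By~\cite{gm} we have $k(P)\leq5^{n/3}$, and
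hence $k(P)\leq|P|^{0.41}5^{0.59n/3}$. Using Theorem~A, we obtain
\[k(\overline G)^2\leq|\overline G|^{0.82}\,5^{1.18n/3}
\leq|\overline G|^{0.82}(16/5)^{0.55n}
\leq|\overline G|^{0.82}a^{0.55}.\]
With~\eqref{cube}, this gives $|\overline G|^{0.18}\leq a^{3.55}$, and
so $|\overline G|\leq a^{20}$.
\end{proof}

We now show that $\acd(G/N)$ can exceed $\acd(G)$, which completes the
answer to~\cite[Question~5.1]{mor}. Let $T$ be the normalizer of a
Sylow $2$-subgroup of the Suzuki group $\mathrm{Sz}(32)$. It is a
Frobenius group of order $2^{10}\cdot31$, with $31$ linear characters,
one irreducible character of degree $31$ and two of degree $124$
(see~\cite{suz}). So $T$ has $34$ irreducible characters, with degree
sum $310$.

Let $H=T\rtimes C_5$ be the extension by the field automorphisms.
These fix the three non-linear characters of $T$ and act freely on the
non-principal linear ones. Thus the degrees of $H$ are $1$, $5$, $31$
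and $124$, with multiplicities $5$, $6$, $5$ and $10$, and
$\acd(H)=1430/26=55$.

Let $H$ act on $N=C_{11}$ with kernel $T$, and put $G=N\rtimes H$. The
non-principal characters of $N$ form two orbits, each with inertia
group $N\times T$. Therefore
\[\acd(G)=\frac{1430+2\cdot5\cdot310}{26+2\cdot34}
=\frac{2265}{47}<55=\acd(G/N).\]

We do not expect the exponent $20$ in Theorem~B to be close to
optimal. Since $\acd(\Sy_5)=26/7$, no exponent below
$\log120/\log(26/7)=3.648\ldots$ is possible. This suggests a sharper
form of \cite[Question~5.2]{mor}.

\begin{question} Does $|G:\sol(G)|\leq\acd(G)^{\log120/\log(26/7)}$
hold for every finite group $G$?
\end{question}

\begin{thebibliography}{99}

\bibitem{aaa} N. Ahanjideh, Z. Akhlaghi, and K. Aziziheris, Variations
on average character degrees and solvability, arXiv:2206.11716.

\bibitem{akh} Z. Akhlaghi, On the average character degree of some
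irreducible characters of a finite group, arXiv:2109.04251.

\bibitem{bclp} M. Bianchi, D. Chillag, M.\,L. Lewis, and E. Pacifici,
Character degree graphs that are complete graphs, \emph{Proc. Amer.
Math. Soc.} \textbf{135} (2007), 671--676.

\bibitem{bli} H.\,F. Blichfeldt, \emph{Finite Collineation Groups},
University of Chicago Press, 1917.

\bibitem{bl} F. Buekenhout and D. Leemans, On the list of finite
primitive permutation groups of degree $\leq50$, \emph{J. Symbolic
Comput.} \textbf{22} (1996), 215--225.

\bibitem{bg} T.\,C. Burness and R.\,M. Guralnick, Fixed point ratios
for finite primitive groups and applications, \emph{Adv. Math.}
\textbf{411} (2022), 108778; arXiv:2112.03967.

\bibitem{atlas} J.\,H. Conway, R.\,T. Curtis, S.\,P. Norton,
R.\,A. Parker, and R.\,A. Wilson, \emph{Atlas of Finite Groups},
Clarendon Press, Oxford, 1985.

\bibitem{chmn} J.\,P. Cossey, Z. Halasi, A. Mar\'oti, and
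H.\,N. Nguyen, On a conjecture of Gluck, \emph{Math. Z.} \textbf{279}
(2015), 1067--1080; arXiv:1402.0366.

\bibitem{fg} J. Fulman and R.\,M. Guralnick, Bounds on the number and
sizes of conjugacy classes in finite Chevalley groups with
applications to derangements, \emph{Trans. Amer. Math. Soc.}
\textbf{364} (2012), 3023--3070.

\bibitem{gal} P.\,X. Gallagher, The number of conjugacy classes in a
finite group, \emph{Math. Z.} \textbf{118} (1970), 175--179.

\bibitem{gm} M. Garonzi and A. Mar\'oti, On the number of conjugacy
classes of a permutation group, \emph{J. Combin. Theory Ser. A}
\textbf{133} (2015), 251--260; arXiv:1407.5827.

\bibitem{hung} N.\,N. Hung, Characters of $p'$-degree and Thompson's
character degree theorem, \emph{Rev. Mat. Iberoam.} \textbf{33}
(2017), 117--138.

\bibitem{hmm} N.\,N. Hung, A. Mar\'oti, and J. Mart\'inez Madrid,
Wreath products and the non-coprime $k(GV)$ problem, arXiv:2412.20208.

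\bibitem{isa} I.\,M. Isaacs, \emph{Character Theory of Finite Groups},
Dover, 1994.

\bibitem{ilm} I.\,M. Isaacs, M. Loukaki, and A. Moret\'o, The average
degree of an irreducible character of a finite group, \emph{Israel J.
Math.} \textbf{197} (2013), 55--67.

\bibitem{ln} M.\,L. Lewis and H.\,N. Nguyen, The character degree
ratio and composition factors of a finite group, arXiv:1502.07034.

\bibitem{mt} K. Magaard and H.\,P. Tong-Viet, Character degree sums in
finite nonsolvable groups, \emph{J. Group Theory} \textbf{14} (2011),
53--57.

\bibitem{mar} A. Mar\'oti, On the orders of primitive groups,
\emph{J. Algebra} \textbf{258} (2002), 631--640.

\bibitem{mor} A. Moret\'o, The average character degree of finite
groups and Gluck's conjecture, arXiv:2209.09279.

\bibitem{mn} A. Moret\'o and H.\,N. Nguyen, On the average character
degree of finite groups, \emph{Bull. Lond. Math. Soc.} \textbf{46}
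(2014), 454--462; arXiv:1309.0173.

\bibitem{qian} G. Qian, On the average character degree and the
average class size in finite groups, \emph{J. Algebra} \textbf{423}
(2015), 1191--1212.

\bibitem{rd} C.\,M. Roney-Dougal, The primitive permutation groups of
degree less than 2500, \emph{J. Algebra} \textbf{292} (2005),
154--183.

\bibitem{suz} M. Suzuki, On a class of doubly transitive groups,
\emph{Ann. of Math.} \textbf{75} (1962), 105--145.

\end{thebibliography}
\end{document}
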